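\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb,amsmath}
\newcommand{\e}{\varepsilon}
\newcommand{\PP}{\mathsf P}
\newcommand{\QQ}{\mathsf Q}
\newcommand{\EE}{\mathsf E}
\newcommand{\R}{\mathbb R}
\newcommand{\st}[1]{\medskip\noindent{\bf #1}}
\newcommand{\pf}[1]{\medskip\noindent{\it #1}}

\begin{document}

\title[Two scaled diffusions with degenerate fast motion]
{Large deviations for two scaled diffusions with degenerate fast motion: a sharp H\"ormander threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the large deviation principle (LDP) for a fully coupled slow--fast pair whose fast component is a degenerate diffusion on a compact manifold. Suppose that the frozen fast motions are irreducible and satisfy H\"ormander's condition with brackets of weight at most three, the drift having weight two. We prove that the slow path and the fast occupation measure then obey the joint LDP with the expected rate function. The number three is sharp. We construct a smooth system of order four, with exponentially mixing frozen motions, whose slow component obeys no LDP at all. The positive result rests on an elliptic regularization of the fast motion and a Harnack inequality with entropy.
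\end{abstract}
\maketitle

\section{\bf Introduction}

Fix $T>0$. For small $\e>0$ consider a slow process $X^\e$ in $\R^d$ and a fast process $\xi^\e$ on a compact manifold $M$, given by
\begin{equation}\tag{1.1}
\begin{aligned}
dX^\e_t&=A(X^\e_t,\xi^\e_t)\,dt+\sqrt\e\,B(X^\e_t)\,dW'_t,\\
d\xi^\e_t&=\frac1\e V_0(X^\e_t,\xi^\e_t)\,dt+\frac1{\sqrt\e}\sum_{i=1}^mV_i(X^\e_t,\xi^\e_t)\circ dW^i_t .
\end{aligned}
\end{equation}
The initial point $(x_0,z_0)$ is fixed, $W'$ and $W$ are independent Wiener processes, and the $V_i(x,\cdot)$ are vector fields on $M$. The matrix $B$ may be singular; $B\equiv0$ is the classical averaging problem. Freezing the slow variable at $x$ gives a diffusion $Y^x$ with generator $\mathcal L_x=V_0+\frac12\sum_{i\ge1}V_i^2$.

When the frozen diffusions mix well, $X^\e$ converges to the solution of the averaged equation. Following Liptser \cite{L}, we study its deviations together with those of the occupation measure
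$$\nu^\e(dt,dz)=\delta_{\xi^\e_t}(dz)\,dt .$$
Let $\mathbb C=C([0,T];\R^d)$ carry the uniform norm, and let $\mathbb M$ be the compact space of measures $\nu_t(dz)dt$ on $[0,T]\times M$, with $\nu_t$ a probability, under the L\'evy--Prohorov metric. The family $(X^\e,\nu^\e)$ obeys the LDP with rate function $L:\mathbb C\times\mathbb M\to[0,\infty]$ if

{\bf (0)} the level sets of $L$ are compact;

{\bf (1)} $\varliminf_{\e\to0}\e\log\PP((X^\e,\nu^\e)\in G)\ge-\inf_GL$ for open $G$;

{\bf (2)} $\varlimsup_{\e\to0}\e\log\PP((X^\e,\nu^\e)\in F)\le-\inf_FL$ for closed $F$.

\medskip
The expected rate function of $X^\e$ goes back to Freidlin \cite{F}, \cite{FW}. It is
\begin{equation}\tag{1.2}
S(X)=\int_0^T\sup_{p\in\R^d}\big[p\cdot\dot X_t-H(X_t,p)\big]dt
\end{equation}
for absolutely continuous $X$ with $X_0=x_0$, and $S(X)=\infty$ otherwise, where
\begin{equation}\tag{1.3}
H(x,p)=\lim_{t\to\infty}\frac1t\log\EE\exp\int_0^tp\cdot A(x,Y^x_s)\,ds+\frac12|B^*(x)p|^2 .
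\end{equation}
Freidlin treated elliptic fast motions whose diffusion matrix does not depend on $x$. Veretennikov \cite{V} allowed this dependence, and Kifer \cite{K} developed the fully coupled theory for both Markov and hyperbolic fast motions. Liptser \cite{L} proved the joint LDP on the line, without feedback from $X^\e$ to $\xi^\e$. Puhalskii \cite{P} extended it to fully coupled diffusions in any dimension. Hamilton--Jacobi methods are developed in \cite{FK}, \cite{KS}, and finite fast state spaces are treated in \cite{BDG}.

The theorems just cited for fully coupled diffusions take the fast motion to be elliptic. Yet (1.3) makes sense whenever the frozen motions mix well, and it is used in that generality in physics \cite{BGTV}. This raises the question whether mixing is enough for the LDP. The difficulty lies in the lower bound. The optimal $p$ in (1.2) may be unbounded along a path, so the dependence of $H$ on $x$ has to be controlled as $|p|\to\infty$. In the elliptic case one can compensate for a change of $x$ by changing the fast drift. With degenerate noise this is impossible.

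We show that mixing is not enough, and we determine how much degeneracy is allowed. The LDP holds for all systems of H\"ormander order at most three (Theorem 2.1). At order four it can fail for every choice of rate function (Theorem 2.2). Here is a heuristic reason. Moving $x$ by $\delta$ may open a passage for the fast motion that was closed before. At order three, using the passage costs at least a multiple of $1/\delta$, which is not integrable at $0$. At order four it may cost only about $\delta^{-1/2}$. Displacements of $X^\e$ of size $\e$ then decide whether a macroscopic deviation is possible.

We keep the scheme of \cite{L}: exponential tightness and local bounds. Where \cite{L} regularizes the slow equation, we add a small elliptic noise to the fast one. We then show that the optimally tilted process spends only a small fraction of its entropy on this noise. The inequality behind this, Lemma A.4, is modelled on Wang's Harnack inequality \cite{W}, established for kinetic equations in \cite{GW}. The penalization in Section 5 is adapted from comparison proofs for Hamilton--Jacobi equations \cite{FK}, \cite{KS}. A threshold at step three was found by Agrachev and Lee \cite{AL} for a deterministic question, the continuity of optimal control costs. Our example imitates jump processes whose rates vanish at a boundary; see \cite{AAPR}. We assume that $M$ is compact, that the coefficients are smooth and that $B$ depends on $x$ only, so the noncompact elliptic results of \cite{L}, \cite{P} are not contained in ours.

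Section 2 states the results and Section 3 treats the frozen eigenvalue problem. Sections 4 and 5 give the upper and lower bounds, the latter under a condition on $H$ that is verified in Section 6. Section 7 contains the example, and Section 8 completes the proofs. The Harnack inequality is proved in the Appendix.

\section{\bf Assumptions. Main results}

\st{1.} Let $M$ be a smooth compact connected manifold without boundary. Give $V_0$ weight $2$ and $V_1,\dots,V_m$ weight $1$. The weight of an iterated Lie bracket, taken in $z$ with $x$ fixed, is the sum of the weights of its entries. We assume:

\smallskip
{\bf (A.1)} $A,B,V_0,\dots,V_m$ are $C^\infty$ in all variables, and $A,B$ are bounded;

{\bf (A.2)} for some integer $r$, the fields $V_1,\dots,V_m$ and the brackets of $V_0,\dots,V_m$ of weight at most $r$ (not $V_0$ itself) span $T_zM$ for all $x,z$;

{\bf (A.3)} for every $x$ there is $t>0$ such that, from any initial point, the law of $Y^x_t$ has support $M$.

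\smallskip\noindent
We call $r$ the order. Thus $r\le3$ means that $T_zM$ is spanned by
$$V_i,\quad [V_i,V_j],\quad [V_i,[V_j,V_l]],\quad [V_i,V_0],\qquad i,j,l\ge1 .$$
No constant rank condition is imposed. For any $r$, the frozen diffusions have smooth transition densities that are strictly positive for large times (see the proof of Lemma 3.1). They therefore mix exponentially in total variation, locally uniformly in $x$.

\st{2.} Put $\mathcal D_xu=\mathcal L_xu+\frac12\sum_{i\ge1}(V_iu)^2$. The Donsker--Varadhan functional \cite{DV} of $Y^x$ is
$$I_x(\mu)=-\inf_{u\in C^\infty(M)}\int_M\mathcal D_xu\,d\mu .$$
Write $A_\nu(t,x)=\int A(x,z)\nu_t(dz)$. For absolutely continuous $X$ with $X_0=x_0$ let
$$L(X,\nu)=\int_0^T\Big\{\sup_{\lambda\in\R^d}\Big[\lambda\cdot\big(\dot X_t-A_\nu(t,X_t)\big)-\frac12|B^*(X_t)\lambda|^2\Big]+I_{X_t}(\nu_t)\Big\}dt,$$
and let $L(X,\nu)=\infty$ otherwise.

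\st{Theorem 2.1.} {\it Assume {\rm (A.1)--(A.3)} with $r\le3$. Then, for every initial point, $(X^\e,\nu^\e)$ obeys the LDP in $\mathbb C\times\mathbb M$ with rate function $L$.}

\st{Corollary 2.1.} {\it Under the same assumptions $X^\e$ obeys the LDP in $\mathbb C$ with rate function $S(X)=\inf_\nu L(X,\nu)$.}

\st{3.} The restriction on the order cannot be relaxed.

\st{Theorem 2.2.} {\it There is a system {\rm (1.1)} satisfying {\rm (A.1)--(A.3)} with $r=4$, in which $d=2$, $M$ is a three-dimensional torus, $B\equiv0$ and only $V_0$ depends on $x$, with the following property. For a fixed initial point, $T=2$, and two sequences $\e'_n,\e''_n\to0$, the first slow coordinate satisfies
\begin{equation}\tag{2.1}
\PP\Big(\sup_{t\le T}X^{\e,1}_t>\e\Big)=0\quad(\e=\e'_n),\qquad
\PP\Big(\sup_{t\le T}X^{\e,1}_t\ge\tfrac1{10}\Big)\ge e^{-C/\e}\quad(\e=\e''_n).
\end{equation}
Consequently neither $X^\e$ nor $(X^\e,\nu^\e)$ obeys the LDP, with any rate function.}

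\medskip
Such a failure needs both feedback and singular slow noise.

\st{Proposition 2.1.} {\it Assume {\rm (A.1)--(A.3)} with any $r$. If $V_0,\dots,V_m$ do not depend on $x$, or if $B(x)B^*(x)$ is invertible for all $x$, then $X^\e$ obeys the LDP with rate function $S$.}

\section{\bf Preliminaries}

\st{1.} We use the following criterion (\cite[Proposition 3.1]{L}; \cite[Theorem 4.1.11 and Lemma 1.2.18]{DZ}). Let a family be exponentially tight. Suppose that, for every point, the upper and lower limits of $\e\log\PP$ of the $\delta$-ball about that point both tend to $-L$ as $\delta\to0$. Then the family obeys the LDP with rate function $L$. The hypothesis on balls is called the local LDP.

\st{2.} Fix a closed ball $\mathcal K\subset\R^d$ and let $x\in\mathcal K$. Unless stated otherwise, the positive constants $c,C$ and those in $O(\cdot)$ depend only on $\mathcal K$ and the coefficients.

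Embed $M$ in $\R^N$ and use the induced metric and volume. The intrinsic and Euclidean distances on $M$ are comparable. Let $E_j(z)$ be the orthogonal projection of the $j$th basis vector on $T_zM$, so that $\sum_j(E_jf)^2=|\nabla f|^2$. All fields are extended to smooth compactly supported fields on $\R^N$. For $\eta\ge0$ put
$$U_0=V_0,\qquad U=(U_1,\dots,U_k)=(V_1,\dots,V_m,\eta E_1,\dots,\eta E_N).$$
Under $\PP_y$, let $Y$ solve $dY=U_0dt+\sum_{i=1}^kU_i\circ dW^i$ with $Y_0=y$, where $W$ is now $k$-dimensional. Its generator is $\mathcal L=U_0+\frac12\sum U_i^2$. For $p\in\R^d$ write
$$\Phi=p\cdot A(x,\cdot),\qquad R=1+|p| .$$

\st{Lemma 3.1.} {\it There is $\eta_0\in(0,1]$ such that for $x\in\mathcal K$, $p\in\R^d$, $0\le\eta\le\eta_0$ the equation
\begin{equation}\tag{3.1}
\mathcal Lf+\tfrac12|Uf|^2+\Phi=\Lambda
\end{equation}
has a solution $f\in C^\infty(M)$, $\Lambda=\Lambda(x,p,\eta)\in\R$, depending smoothly on $(x,p,\eta)$, and
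\begin{equation}\tag{3.2}
|\Lambda|+\max f-\min f\le CR .
\end{equation}
The generator $\mathcal L^f=\mathcal L+Uf\cdot U$ has an invariant probability $\mu$ with smooth positive density.}

\pf{Proof.} By the probabilistic form of H\"ormander's theorem \cite{KSt}, the transition density $\mathsf p_t(y,z)$ of $Y$ and the kernel of $e^{t(\mathcal L+\Phi)}$ are smooth in $t>0,y,z$ and the parameters.

Let first $\eta=0$. The maximum principle for the forward equation gives $\int\mathsf p_1(y,z)dy>0$. So for each $z$ the function $\mathsf p_1(\cdot,z)$ is positive on a nonempty open set. With $t$ from (A.3) it follows that $\mathsf p_{t+1}>0$ on $M\times M$. This persists at later times and for nearby $(x,\eta)$. By compactness there are $t_*,\eta_0$ such that $c\le\mathsf p_{t_*}\le C$ for $x\in\mathcal K$, $\eta\le\eta_0$.

The kernel of $e^{t_*(\mathcal L+\Phi)}$ thus lies between $e^{-CR}$ and $e^{CR}$. By the Perron--Frobenius theorem for positive kernels, its top eigenvalue $e^{t_*\Lambda}$ is simple and isolated, with positive right and left eigenfunctions $e^f$ and $\psi$. They are smooth and, once normalized, depend smoothly on the parameters. By simplicity they are eigenfunctions of the whole semigroup, which gives (3.1). The bounds on the kernel give (3.2), and $\mu$ is a multiple of $e^f\psi\,dz$. \qed

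\medskip
In particular $H(x,p)=\Lambda(x,p,0)+\frac12|B^*(x)p|^2$ is smooth. Differentiating (3.1) in $p$ gives
\begin{equation}\tag{3.3}
\mathcal L^f\partial_pf+A=\partial_p\Lambda .
\end{equation}
Integrating (3.1) and (3.3) against $\mu$, we find
\begin{equation}\tag{3.4}
\ell:=\tfrac12\int|Uf|^2d\mu=p\cdot\partial_p\Lambda-\Lambda .
\end{equation}
Hence $p\cdot\partial_pH-H\ge0$, and $H(x,\theta p)\ge\theta H(x,p)$ for $\theta\ge1$.

\st{3.} Define $\QQ_y$ by its density with respect to $\PP_y$ up to time $t$:
$$F_t=\exp\Big(f(Y_t)-f(y)+\int_0^t(\Phi(Y_s)-\Lambda)ds\Big).$$
Under $\QQ_y$ the process $W$ has drift $u_s=Uf(Y_s)$, and $Y$ has generator $\mathcal L^f$. The relative entropy up to time $t$ is
$$h_t(y)=\EE^{\QQ}_y\log F_t=\tfrac12\EE^{\QQ}_y\int_0^t|u_s|^2ds .$$
We have $\int h_t\,d\mu=t\ell$ and, by (3.2), $h_1\le CR$.

\st{Lemma 3.2.} {\it {\rm (a)} Let the matrix process $\Gamma$ solve $d\Gamma=\alpha_0\Gamma dt+\sum\alpha_i\Gamma dW^i$, $\Gamma_0=I$, with adapted matrices $|\alpha_i|\le C$. Then
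$$\EE^{\QQ}\big(|\Gamma_t\Gamma_s^{-1}|^2\,\big|\,\mathcal F_s\big)\le C\qquad\text{for }0\le t-s\le1/R .$$

{\rm (b)} If $\eta>0$, then $|\nabla f|\le CR/\eta$.}

\pf{Proof.} (a) Since $h_1\le CR$, Khasminskii's lemma gives $\EE^{\QQ}_y\exp(\frac cR\int_0^1|u|^2)\le2$ for all $y$. For a unit vector $v$, It\^o's formula bounds $\log|\Gamma_t\Gamma_s^{-1}v|$ by $C+C\int_s^t|u|$ plus a $\QQ$-martingale increment with quadratic variation at most $C$. Also $\int_s^t|u|\le\frac\beta R\int_s^t|u|^2+\frac1\beta$ for any $\beta>0$. Take $\beta$ small, and use the Cauchy--Schwarz inequality and the Markov property.

(b) Differentiate the identity $e^{f(y)}=\EE_y\exp(f(Y_s)+\int_0^s(\Phi-\Lambda))$ in $y$, and apply (a) to the derivative of the stochastic flow. For $s\le1/R$ this gives $|\nabla f(y)|^2\le C\,\EE^{\QQ}_y|\nabla f(Y_s)|^2+C$. Average over $s\in[0,1/R]$. Since $\eta|\nabla f|\le|Uf|$, the result is $|\nabla f(y)|^2\le CR\eta^{-2}h_1(y)+C$. \qed

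\section{\bf Exponential tightness and upper bound for local LDP}

This section follows \cite[Sections 4, 5]{L} and is valid for every order.

\st{Theorem 4.1.} {\it The family $(X^\e,\nu^\e)$ is exponentially tight. For every $(X,\nu)$,
$$\lim_{\delta\to0}\varlimsup_{\e\to0}\e\log\PP\big(\operatorname{dist}((X^\e,\nu^\e),(X,\nu))\le\delta\big)\le-L(X,\nu)\le-S(X).$$}

\pf{Proof.} The space $\mathbb M$ is compact. The process $X^\e$ is the sum of a uniformly Lipschitz path and a martingale whose quadratic variation grows at rate at most $C\e$. Exponential tightness follows from the exponential martingale inequality, as in \cite[Lemma 4.1]{L}.

For the upper bound we may assume $X_0=x_0$. Let $\lambda(t)\in\R^d$ and $u(t,\cdot)\in C^\infty(M)$ be step functions of $t$. The functional
$$G(X,\nu)=\int_0^T\lambda\cdot dX-\int_0^T\!\!\int_M\Big[\lambda\cdot A(X_t,z)+\tfrac12|B^*(X_t)\lambda|^2+\mathcal D_{X_t}u\Big]\nu(dt,dz)$$
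is continuous on $\mathbb C\times\mathbb M$. Introduce the martingale
\begin{equation}\tag{4.1}
N_t=\frac1{\sqrt\e}\int_0^t\Big(B^*\lambda\cdot dW'+\sum_iV_iu\,dW^i\Big).
\end{equation}
By It\^o's formula, $G(X^\e,\nu^\e)/\e$ differs from $N_T-\frac12\langle N\rangle_T$ by a quantity bounded uniformly in $\e$. So $\EE e^{G(X^\e,\nu^\e)/\e}$ is bounded, and the limit in the theorem is at most $-G(X,\nu)$.

It remains to take the supremum over $\lambda,u$. If $X$ is not absolutely continuous, it is infinite: take $u=0$ and $\lambda$ large on intervals of small total length that carry a fixed amount of variation. Otherwise $G=\int_0^Tg_t(\lambda(t),u(t))dt$, where $\sup g_t$ is the integrand of $L$. Choose pairs $(\lambda_j,u_j)$, starting with $(0,0)$ and with $u_j$ smooth, that are dense in $\R^d\times C^2(M)$. Step functions approximate $\int\max_{j\le n}g_t(\lambda_j,u_j)dt$, and this increases to $L(X,\nu)$.

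Finally, take $\lambda=p$ and for $u$ the solution of (3.1) at $(X_t,p,0)$. Then $g_t(\lambda,u)=p\cdot\dot X_t-H(X_t,p)$. Thus $L\ge S$. \qed

\section{\bf Lower bound for local LDP}

We isolate the property of the Hamiltonian that is needed.

\smallskip
{\bf (C)} For every ball $\mathcal K$ and $\theta\in(1,2]$ there is $c_\theta\in(0,1]$ such that
$$H(x',\theta p)\ge\theta H(x,p)-2(\theta-1)\quad\text{if }x,x'\in\mathcal K,\ \ |x-x'|(1+|p|)\le c_\theta .$$

\st{Theorem 5.1.} {\it Under {\rm (A.1)--(A.3)} and {\rm (C)}, for every $X\in\mathbb C$ and $\delta>0$,
$$\varliminf_{\e\to0}\e\log\PP(\|X^\e-X\|\le\delta)\ge-S(X).$$}

Call a pair $(\widetilde X,p)$ regular if $p_t$ is absolutely continuous on $[0,T]$, $\widetilde X_0=x_0$ and $\dot{\widetilde X}_t=\partial_pH(\widetilde X_t,p_t)$. Its cost is
$$J(\widetilde X,p)=\int_0^T\big[p_t\cdot\dot{\widetilde X}_t-H(\widetilde X_t,p_t)\big]dt .$$
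The theorem is immediate from the next two lemmas.

\st{Lemma 5.1.} {\it For a regular pair and any $\delta>0$,
$$\varliminf_{\e\to0}\e\log\PP(\|X^\e-\widetilde X\|\le\delta)\ge-J(\widetilde X,p).$$}

\st{Lemma 5.2.} {\it Assume {\rm (C)} and $S(X)<\infty$. For any $\delta>0$ there is a regular pair with $\|\widetilde X-X\|\le\delta$ and $J(\widetilde X,p)\le S(X)+\delta$.}

\pf{Proof of Lemma 5.1.} Let $f(x,p,z)$ solve (3.1) with $\eta=0$, and let $\tau=T\wedge\inf\{t:|X^\e_t-\widetilde X_t|=\delta\}$. Define $N$ by (4.1) with $\lambda=p_t$ and $u=f(X^\e_t,p_t,\cdot)$. Put $d\widetilde\PP=Z\,d\PP$, where $Z=\exp(N_\tau-\frac12\langle N\rangle_\tau)$. Under $\widetilde\PP$ and before $\tau$, the slow drift is $A+BB^*p_t$ and the fast generator is $\e^{-1}\mathcal L^f$.

Apply It\^o's formula to $\e\,\partial_pf(X^\e_t,p_t,\xi^\e_t)$. The terms produced by the first two arguments are $O(\e)$ in $\widetilde\PP$-probability, and the remaining martingale is $O(\sqrt\e)$. By (3.3), $\int_0^t(A-\partial_p\Lambda)ds\to0$ in probability, uniformly in $t\le\tau$. Hence
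$$X^\e_t=x_0+\int_0^t\partial_pH(X^\e_s,p_s)ds+o(1),\qquad t\le\tau .$$
By Gronwall's inequality, $\widetilde\PP(\tau=T)\to1$ and $\|X^\e-\widetilde X\|\to0$ in $\widetilde\PP$-probability.

It\^o's formula for $\e f(X^\e_t,p_t,\xi^\e_t)$ and (3.1) give
$$\e\log Z=\int_0^\tau\big[p_t\cdot dX^\e_t-H(X^\e_t,p_t)dt\big]+o(1).$$
This tends to $J(\widetilde X,p)$ in $\widetilde\PP$-probability, as one sees by integrating by parts. Since $d\PP=Z^{-1}d\widetilde\PP$, the lemma follows. \qed

\pf{Proof of Lemma 5.2.} Let $\mathcal K$ contain the unit neighbourhood of the path $X$, and fix $\theta\in(1,2]$. For large $n$ put $\Psi(D)=\frac14c_\theta\log(1+n|D|^2)$, so that $|D||\nabla\Psi(D)|\le c_\theta/2$. Solve
$$\dot{\widetilde X}_t=\partial_pH(\widetilde X_t,p_t),\qquad p_t=\theta\nabla\Psi(D_t),\qquad D_t=X_t-\widetilde X_t,\qquad\widetilde X_0=x_0 .$$
Denote the integrand of $S(X)$ by $s_t$. As long as $|D_t|\le c_\theta/2$, condition (C) applies and gives
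\begin{align*}
0\le p_t\cdot\dot{\widetilde X}_t-H(\widetilde X_t,p_t)
&\le\theta\nabla\Psi(D_t)\cdot(\dot X_t-\dot D_t)-\theta H(X_t,\nabla\Psi(D_t))+2(\theta-1)\\
&\le\theta s_t-\theta\frac d{dt}\Psi(D_t)+2(\theta-1).
\end{align*}
So $\Psi(D_t)\le S(X)+2T$, and $\sqrt n\,|D_t|$ is bounded independently of $n$. For large $n$ the solution therefore exists on $[0,T]$, with $|D_t|<\min(\delta,c_\theta/2)$. The pair is regular, and $J(\widetilde X,p)\le\theta S(X)+2(\theta-1)T$. Choose $\theta$ close to $1$. \qed

\section{\bf Dependence of the Hamiltonian on the slow variable}

\st{Theorem 6.1.} {\it Under {\rm (A.1)--(A.3)} with $r\le3$, condition {\rm (C)} holds.}

\medskip
We pass from $x$ to $x'$ through positive values of $\eta$. The trivial bound $\eta^2\int|\nabla f|^2d\mu\le2\ell$ would give $|\partial_\eta\Lambda|\le C(1+\ell)/\eta$, which just fails to be integrable at $\eta=0$. The central point is the following improvement.

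\st{Lemma 6.1.} {\it Let $r\le3$. If $0<\eta R\le c$, then
$$\eta^2\int|\nabla f|^2d\mu\le C\sqrt{\eta R}\,(1+\ell).$$}

\pf{Proof.} Denote the left side by $a$. Put $\omega=\sqrt{\eta R}$, $t_1=1/R$ and $t=\omega t_1=\sqrt{\eta/R}$. Lemma A.4 states that
\begin{equation}\tag{6.1}
f(y)-f(y')\le C\big(h_t(y)+t^{-3}|y-y'|^2+\eta\big),\qquad y,y'\in M .
\end{equation}

Work under $\int\QQ_y\,\mu(dy)$, so that $Y$ is stationary. Let $e_s=(\eta E_jf(Y_s))_{j\le N}$ be the last $N$ coordinates of the drift $u_s$. Then $\EE|e_s|^2=a$. We switch this part of the drift off by defining
$$dY'=U_0(Y')ds+\sum_iU_i(Y')\circ dW^i-\eta\sum_je^j_sE_j(Y')ds,\qquad Y'_0=Y_0 .$$
The difference $Y-Y'$ solves a linear It\^o equation as in Lemma 3.2(a), with an additional drift of size at most $\eta|e_s|$. Variation of constants gives
\begin{equation}\tag{6.2}
\EE|Y_s-Y'_s|^2\le C\eta^2t_1^2a,\qquad s\le t_1 .
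\end{equation}

By (3.1), $\mathcal Lf+v\cdot Uf\le\Lambda-\Phi+\frac12|v|^2$ for all $v\in\R^k$, with equality for $v=Uf$. The noise driving $Y'$ has a drift of squared length $|u_s|^2-|e_s|^2$. Apply It\^o's formula to $f(Y)$ and $f(Y')$ and subtract:
$$\tfrac12t_1a\le\EE\big[f(Y_{t_1})-f(Y'_{t_1})\big]+\EE\int_0^{t_1}\big(\Phi(Y_s)-\Phi(Y'_s)\big)ds .$$
By stationarity $\EE h_t(Y_{t_1})=t\ell$. So (6.1), (6.2) and $|\nabla\Phi|\le CR$ yield
$$t_1a\le C\big(t\ell+t^{-3}\eta^2t_1^2a+\eta+\eta t_1\sqrt a\big).$$
After division by $t_1$ this reads $a\le C(\omega\ell+\omega a+\omega^2+\eta\sqrt a)$. Since $\eta\le\omega^2$ and $\omega$ is small, $a\le C\omega(1+\ell)$. \qed

\pf{Proof of Theorem 6.1.} Let $\varrho$ be the density of $\mu$. For smooth $g$ and $0\le i\le k$,
\begin{equation}\tag{6.3}
\int U_ig\,d\mu=-\int g\,(U_i\log\varrho+\operatorname{div}U_i)\,d\mu .
\end{equation}
With (6.3), the identity $\int\mathcal L^f\log\varrho\,d\mu=0$ becomes
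$$\tfrac12\int|U\log\varrho|^2d\mu=\int\Big[\sum_{i\ge1}\big(U_if-\tfrac12\operatorname{div}U_i\big)U_i\log\varrho-\operatorname{div}U_0\Big]d\mu .$$
Therefore $\int|U\log\varrho|^2d\mu\le C(1+\ell)$.

Let a prime denote the derivative in $\eta$ or in a coordinate of $x$. Differentiate (3.1) and integrate against $\mu$:
$$\Lambda'=\int\Big[\Phi'+U_0'f+\sum_{i\ge1}\Big(U_if\,U_i'f+U_iU_i'f+\tfrac12[U_i',U_i]f\Big)\Big]d\mu .$$
Use (6.3) for the term $U_iU_i'f$, then the Cauchy--Schwarz inequality and Lemma 6.1. For $0<\eta R\le c$ we get
\begin{equation}\tag{6.4}
|\partial_x\Lambda|+|\partial_\eta\Lambda|\le CR+C\sqrt{1+\ell}\,\|\nabla f\|_{L^2(\mu)}\le CR^{1/4}\eta^{-3/4}(1+\ell).
\end{equation}

Now let $\delta=|x-x'|>0$ with $\delta R$ small. For $s\in[0,1]$ put $\hat s=\min(s,1-s)$ and
$$x_s=x+s(x'-x),\qquad\eta_s=\delta\hat s,\qquad\log\theta_s=c_1\log\theta\int_0^s\hat v^{-3/4}dv,$$
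where $c_1$ is such that $\theta_1=\theta$. Consider $G(s)=(\Lambda(x_s,\theta_sp,\eta_s)-1)/\theta_s$. With $\ell$ evaluated at $(x_s,\theta_sp,\eta_s)$, (3.4) and (6.4) give
$$\theta_s\,\frac{dG}{ds}\ge(1+\ell)\,\hat s^{-3/4}\big(c_1\log\theta-C(\delta R)^{1/4}\big),\qquad s\ne0,\tfrac12,1 .$$
This is nonnegative if $\delta R\le c_\theta$. Then $G(1)\ge G(0)$, that is,
$$\Lambda(x',\theta p,0)\ge\theta\Lambda(x,p,0)-(\theta-1).$$
Also $\theta^2|B^*(x')p|^2\ge\theta|B^*(x)p|^2-C(\delta R)^2/(\theta-1)$. Decreasing $c_\theta$, we obtain (C). The case $x=x'$ was noted after (3.4). \qed

\section{\bf An example of order four}

\st{1.} Let $z=(q,\alpha,v)\in M=(\R/4\pi\mathbb Z)\times(\R/2\pi\mathbb Z)^2$. Put $\kappa=1/20$, $q_+=3\pi/2$ and $q_-=-\pi/2$. Choose smooth $4\pi$-periodic functions $\sigma$ and $\psi_1,\psi_2$, the last two with values in $[0,1]$, such that:
\begin{itemize}
\item $\sigma(q)=\sin q$ on $[-0.9\pi,1.9\pi]$, and $\sigma=0$ on $[2\pi,3\pi]$;
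\item $\psi_1=1$ within distance $0.2$ of $q_+$, and $\psi_1=0$ on $[2\pi,5\pi]$;
\item $\psi_2=0$ within distance $0.1$ of $q_\pm$, and $\psi_2=1$ at distance at least $0.2$ from both.
\end{itemize}
Set $g(x,q)=\frac12\tanh(x_1-\kappa x_2\cos q)$, $B=0$ and
\begin{equation}\tag{7.1}
\begin{gathered}
V_0=(1-\cos v-g(x,q))\partial_q+(2+\sin v)\partial_\alpha,\qquad V_1=\sigma(q)\partial_q,\qquad V_2=\partial_v,\\
A_1=\psi_1(q)(2+\sin v)\cos\alpha-6\psi_2(q),\qquad A_2=2+\sin v .
\end{gathered}
\end{equation}
The initial point is $x_0=(0,-1)$, $z_0=(q_+,\alpha_0,0)$, where $\sin\alpha_0=1-\kappa$.

The angle $\alpha$ is a clock. To increase $x_1$, the fast motion must stay near $q_+$ while $\cos\alpha>0$ and near $q_-$ while $\cos\alpha<0$. On the way down from $q_+$ to $q_-$ it has to cross the zeros $\pi$ and $0$ of $\sigma$. These two gates are both open in the wedge $x_1>\kappa|x_2|$. The slow motion passes within $O(\e)$ of the tip of the wedge, and whether it can enter depends on the phase of the clock at that moment.

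\st{Lemma 7.1.} {\it The system {\rm (7.1)} satisfies {\rm (A.1)--(A.3)} with $r=4$.}

\st{Lemma 7.2.} {\it If $\alpha_0+1/\e\equiv-\pi/2\pmod{2\pi}$, then almost surely $X^{\e,1}_t\le\kappa\e$ for all $t$.}

\st{Lemma 7.3.} {\it If $\alpha_0+1/\e\equiv\pi/2\pmod{2\pi}$ and $\e$ is small, then $\PP(\sup_{t\le2}X^{\e,1}_t\ge\frac1{10})\ge e^{-C/\e}$.}

\pf{Proof of Lemma 7.1.} (A.1) is clear. The fields
$$V_2=\partial_v,\quad[V_2,V_0]=\sin v\,\partial_q+\cos v\,\partial_\alpha,\quad[V_2,[V_2,V_0]]=\cos v\,\partial_q-\sin v\,\partial_\alpha$$
form a basis everywhere, which gives (A.2).

For (A.3) use the support theorem, with the control of $V_1$ set to zero. The path $v$ is then arbitrary. By oscillating it rapidly we may replace $(\cos v,\sin v)$ by any continuous function with values in the unit disc. Since $|g|\le1/2$, this produces every constant velocity $(\dot q,\dot\alpha)\in[\frac34,\frac54]\times[\frac74,\frac94]$. In time $8\pi$ these velocities reach every $(q,\alpha)$, and $v$ can be adjusted just before the end. \qed

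\st{2.} In the other two proofs we use the fast time $s=t/\e$, lift $q$ to $\R$, and write $X^\e=\e(Z,\varphi)$. Then
$$dq=b_s\,ds+\sigma(q)\circ dW^1,\qquad dv=dW^2,\qquad\dot Z=A_1,\qquad\dot\varphi=\dot\alpha\in[1,3],$$
where $b_s=1-\cos v_s-g$ and $|b_s|\le5/2$. Moreover $Z_0=0$, $\varphi_0=-1/\e$ and $\alpha\equiv\varphi+\alpha_0+1/\e$.

\pf{Proof of Lemma 7.2.} Here $\sin\alpha=-\cos\varphi$. We show that at all times
\begin{equation}\tag{7.2}
Z\le\kappa-1+\sin\alpha .
\end{equation}
Considering $|\varphi|\le1$ and $|\varphi|>1$ separately, we see that (7.2) implies $Z<\kappa|\varphi|$.

Let $q_*$ be a multiple of $\pi$, so that $\sigma(q_*)=0$. As $\sigma$ and $\sigma\sigma'$ are Lipschitz, $q-q_*$ solves a linear equation. Hence $q_s-q_*=\Gamma_s(q_0-q_*+\int_0^s\Gamma^{-1}b)$ with a positive continuous process $\Gamma$. Thus, almost surely, whenever $q_s=q_*$ and $b_s>0$, the path is below $q_*$ just before $s$ and above it just after $s$.

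We divide time into stages of two kinds. A stage of the first kind starts, modulo $4\pi$, with $q\in[\pi,2\pi]$ and with (7.2) in force. It ends when $q$ reaches $0$ or $3\pi$. The process begins with such a stage. On $[0,3\pi]$ we have $\frac d{ds}(Z-\sin\alpha)\le0$, so (7.2) holds throughout it.

Suppose the stage ends at $q=0$, at time $s_0$. Let $s_1<s_0$ be the last visit to $\pi$. By the crossing property, $b\le0$ at both times, and so $g\ge0$ there. This means
$$Z+\kappa\varphi\ge0\ \text{ at }s_1,\qquad Z-\kappa\varphi\ge0\ \text{ at }s_0 .$$
Since $Z<\kappa|\varphi|$, we get $\varphi_{s_1}>0>\varphi_{s_0}$. This is impossible, because $\varphi$ increases.

So the stage can end only at $3\pi$. Crossing $[2\pi,3\pi]$, where $\sigma=0$, takes time at least $2\pi/5>1$, and there $\frac d{ds}(Z-\sin\alpha)\le-3$. Hence $Z\le\kappa-2$ at the end of the stage.

A stage of the second kind then runs until $q$ reaches $2\pi$ or $5\pi$. During it $\dot Z\le0$, so $Z\le\kappa-2$ and (7.2) holds. At its end a stage of the first kind begins. By continuity of $q$ the stages do not accumulate, and (7.2) is proved. \qed

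\pf{Proof of Lemma 7.3.} Now $\sin\alpha=\cos\varphi$. We use two kinds of moves. All probabilities are conditional on the past.

\smallskip
{\it Holding.} Started at $q_\pm$, the process $q$ stays within $0.05$ of that point for time $s$ with probability at least $ce^{-Cs}$. This follows from Girsanov's theorem, since $\sigma$ is nondegenerate there and $b$ is bounded. During a hold at $q_+$ the quantity $Z-\cos\varphi$ is constant. During a hold at $q_-$ the quantity $Z$ is constant.

\smallskip
{\it Passage.} Let $\gamma$ be small and $\delta=\sqrt\gamma$. Suppose that $|q-q_+|\le0.05$ and that $g\ge2\gamma$ is guaranteed for the next $3\delta$ units of time. We claim that $q$ hits $q_-$ within this time with probability at least $\exp(-\gamma^{-2/3})$.

With probability at least $e^{-C/\delta}$ we have $|v|\le\delta$ on the time interval $[\delta,3\delta]$, and then $b\le-\gamma$ there. Condition on such a path of $v$; the process $W^1$ remains a Wiener process. With probability at least $1/2$, $|q-q_+|\le0.1$ at time $\delta$.

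To cross the gate $q_*=\pi$, restart time and put $\zeta=\tan((q-q_*)/2)$, $w=W^1\cos q_*$. Then $0<\zeta_0<1.2$, and until $\zeta$ leaves $(-1,4)$,
$$d\zeta=\zeta\circ dw+\tfrac12(1+\zeta^2)b\,ds,\qquad\text{so}\qquad\zeta_s\le e^{w_s}\Big(1.2-\frac\gamma2\int_0^se^{-w}\Big).$$
Consider the piecewise linear function that vanishes at $0$ and $\delta$ and equals $4\log\delta$ on $[\delta/3,2\delta/3]$. By the Cameron--Martin formula, $w$ stays within $1/2$ of it with probability at least $\exp(-C\delta^{-1}\log^2\delta)$. On that event $\zeta$ does not reach $4$, while $\frac\gamma2\int_0^\delta e^{-w}\ge c/\delta\ge4$. So $\zeta$ hits $-1$ before time $\delta$, that is, $q$ hits $\pi/2$.

The same argument with $q_*=0$ takes $q$ from $\pi/2$ to $q_-$. The total probability is at least $\exp(-C\delta^{-1}\log^2\delta)\ge\exp(-\gamma^{-2/3})$, which proves the claim.

The passage from $q_-$ up to $q_+$ is symmetric, with $|v-\pi|\le\delta$. It needs no condition on $g$, because then $b\ge1$.

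\smallskip
{\it Cycles.} First hold at $q_+$ until $\varphi=0$. This takes time at most $1/\e$, has probability at least $e^{-C/\e}$, and ends with $Z=\kappa$.

Put $n=\lceil1/(10\e)\rceil$, $\beta=\kappa/20$ and $\gamma_j=c_1\e(j+1)$ for $0\le j<n$. Here $c_1$ is a small constant; in particular $3\sqrt{\gamma_j}\le\beta$. Cycle $j$ starts at $\varphi=2\pi j$, with $|q-q_+|\le0.05$ and $Z\ge\kappa+j$. Since $|\dot Z|\le9$, for the next $\beta$ units of time
$$Z-\kappa\varphi\ge\kappa+j-2\pi\kappa j-10\beta\ge\kappa(j+1)/2 .$$
Hence $g\ge2\gamma_j$ during this time, if $c_1$ is small.

Now pass to $q_-$, hold until $\varphi=(2j+1)\pi$, pass to $q_+$, and hold until $\varphi=(2j+2)\pi$. This has probability at least $c\exp(-2\gamma_j^{-2/3})$. The two passages decrease $Z$ by at most $18\beta$, and the last hold increases it by at least $2-3\beta$. So $Z$ gains at least $1$, and cycle $j+1$ can start.

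All $n$ cycles are completed by the fast time $1/\e+2\pi n\le2/\e$, and then $\e Z\ge1/10$. Since $\sum_{j<n}\gamma_j^{-2/3}\le C/\e$, the whole sequence of moves has probability at least $e^{-C/\e}$. \qed

\section{\bf Proof of main results}

\pf{Proof of Theorem 2.1.} In view of Theorem 4.1, only the local lower bound at $(X,\nu)$ is needed. Fix $\delta>0$. For $g\in C^\infty(M;\R^n)$ put $G_t(\nu)=\int_0^t\int g\,d\nu_s\,ds$. These functionals are continuous and separate the points of the compact space $\mathbb M$. So we can choose $n$, $g$ and $\delta'>0$ such that $\|G(\nu')-G(\nu)\|\le\delta'$ implies $\operatorname{dist}(\nu',\nu)\le\delta$.

The process $(X^\e,G(\nu^\e))$ is the slow component of a system (1.1) with drift $(A,g)$, no noise in the new coordinates, and the same fast motion. Theorems 5.1 and 6.1 apply to this system. Denote its functionals by $\bar S$ and $\bar L$. By Theorem 4.1 and the definition of $L$,
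$$\bar S(X,G(\nu))\le\bar L\big((X,G(\nu)),\nu\big)=L(X,\nu).$$
Hence
$$\varliminf_{\e\to0}\e\log\PP\big(\|X^\e-X\|\le\delta,\ \operatorname{dist}(\nu^\e,\nu)\le\delta\big)\ge-L(X,\nu).\qed$$

\pf{Proof of Corollary 2.1 and Proposition 2.1.} As $\mathbb M$ is compact, Theorem 4.1 gives the local upper bound $-\inf_\nu L(X,\nu)\le-S(X)$ for $X^\e$. Under (C), Theorem 5.1 gives the local lower bound $-S(X)$. So (C) implies both the LDP and the identity $S=\inf_\nu L$. For $r\le3$, (C) is Theorem 6.1.

For the proposition, recall that $\Lambda(x,\theta p,0)\ge\theta\Lambda(x,p,0)$. If the $V_i$ do not depend on $x$, then $|\Lambda(x,p,0)-\Lambda(x',p,0)|\le C|x-x'||p|$ by (1.3). The term with $B$ is treated as in Section 6, and (C) follows. If $BB^*$ is invertible, then $H(x',\theta p)-\theta H(x,p)\ge c(\theta-1)|p|^2-C|p|$ for $x'$ close enough to $x$. This gives (C) for large $|p|$, and uniform continuity gives it for bounded $p$. \qed

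\pf{Proof of Theorem 2.2.} Lemmas 7.1--7.3 give (2.1). The closed set $F=\{\sup_tX^1_t\ge1/10\}$ is contained in the open set $G=\{\sup_tX^1_t>1/20\}$. Suppose the LDP holds with some rate function $L'$. Then {\bf (2)} along $\e''_n$ gives $\inf_FL'\le C$, while {\bf (1)} along $\e'_n$ gives $\inf_GL'=\infty$. This is a contradiction. \qed

\section{\bf Appendix}

Throughout, $r\le3$ and the notation is that of Section 3.

\st{1.} \underline{Hellinger distance.}

\st{Lemma A.1.} {\it For $t\le1$ and $y,y'\in M$,
$$\mathfrak h^2:=\int\big(\sqrt{\mathsf p_t(y,z)}-\sqrt{\mathsf p_t(y',z)}\big)^2dz\le C\big(t^{-3}|y-y'|^2+t^2\big).$$}

\pf{Proof.} We use the Kusuoka--Stroock integration by parts formula \cite{KSt}, \cite{Ku}, \cite{CMN}. Let a diffusion in Euclidean space be given by $C_b^\infty$ fields. Count the noise fields, but not the drift itself, among their brackets. Suppose that all brackets are $C_b^\infty$ combinations of finitely many of them. Then for each bracket $\mathcal V$ of weight $j$ and each smooth bounded $g$,
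$$\mathcal V\,\EE_yg(Y_t)=t^{-j/2}\,\EE_y\big[g(Y_t)\,\Xi(t,y)\big],$$
where $\Xi$ does not depend on $g$ and is bounded in $L^2$, uniformly in $y$ and $t\le1$.

Suppose the brackets of weight at most $3$ span uniformly. The formula then gives $|\nabla_y\EE_yg(Y_t)|^2\le Ct^{-3}\EE_yg^2(Y_t)$. By duality $\int|\nabla_y\mathsf p_t|^2/\mathsf p_t\,dz\le Ct^{-3}$, and so $\mathfrak h\le Ct^{-3/2}|y-y'|$. The constant is uniform in $(x,\eta)$, as one sees by adjoining these parameters as constant coordinates.

On $M$ we may assume that $y,y'$ lie well inside one chart of a fixed finite atlas, since $\mathfrak h^2\le2$. Away from these points, cut the fields off and add elliptic noise. This gives a Euclidean diffusion of the above kind. Up to time $t$ it agrees with $Y$ outside an event of probability $O(t^2)$, which accounts for the extra term. \qed

\st{2.} \underline{Steering.} A control $w(s)\in\R^k$ steers $y$ to $z$ in time $t$ if the solution of $\dot z_s=U_0(z_s)+w(s)\cdot U(z_s)$, $z_0=y$, has $z_t=z$.

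Let $\Theta_s$ be the flow of the same equation without $U_0$, and let $t$ and $\int|w|$ be bounded. Then $\Theta_s^{-1}(z_s)$ moves along the pulled back field $\Theta_s^*U_0$. Therefore
\begin{equation}\tag{9.1}
z_t=\Theta_t\Big(y+\int_0^t\Theta_s^*U_0(y)\,ds\Big)+O(t^2)=\Theta_t(y)+tU_0(y)+O\Big(t\int_0^t|w|+t^2\Big).
\end{equation}
The map $\Theta_t$ depends on the curve $\int_0^\cdot w$, but not on the speed at which this curve is run.

\st{Lemma A.2.} {\it Let $\sqrt t\le\rho\le c$, and let $y,z\in M$ satisfy $|z-y-tU_0(y)|\le\rho t$. Then some control with $|w|\le C\rho/t$ steers $y$ to $z$ in time $t$.}

\pf{Proof.} Multiplying $\rho$ by a constant, we may assume that $t/\rho^2$ is as small as we need. Choose brackets $\mathcal V_l$ of weight at most $3$ that form a basis of $T_yM$, with dual basis bounded uniformly in $x,y$. Take $a=\sum a_l\mathcal V_l(y)$ with $|a|\le2\rho t$, so that $|a_l|\le C\rho t$. Divide $[0,t]$ into equal parts, one for each $l$.

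If $\mathcal V_l$ is a bracket of $j\le3$ noise fields, run the usual commutator curve with legs of length $|a_l|^{1/j}$. Its flow without drift ends at $\mathrm{id}+a_l\mathcal V_l+O(|a_l|^{4/3})$, and stays within $O((\rho t)^{1/3})$ of the identity, both in $C^1$.

If $\mathcal V_l=[V_i,V_0]$, take $w_i=\dot\beta$, where $\beta$ is a tent function on the $l$th part with $\int\beta=a_l$. Thus $|\beta|\le C\rho$. The flow without drift is $\exp(\beta(s)V_i)$. It returns exactly to the identity, and it pulls $U_0$ back to $U_0+\beta(s)\mathcal V_l+O(\rho^2)$.

In both cases $|w|\le C\rho/t$. By (9.1), the end point is
$$z(a)=y+tU_0(y)+a+O\big((\rho t)^{4/3}+t(\rho t)^{1/3}+t\rho^2+t^2\big).$$
The error is at most $\rho t$ if $\rho$ and $t/\rho^2$ are small.

Let $\Pi$ be the orthogonal projection on $T_yM$. The continuous map $a\mapsto a+\Pi(z-z(a))$ sends the ball $|a|\le2\rho t$ into itself. At a fixed point $\Pi z=\Pi z(a)$. Since $\Pi$ is injective on $M$ near $y$, we get $z=z(a)$. \qed

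\st{3.} \underline{From controls to the eigenfunction.} From now on $0<\eta R\le c$ and
$$t=\sqrt{\eta/R},\qquad\text{so that}\qquad Rt=\sqrt{\eta R}\ \text{ is small},\quad Rt^2=\eta .$$
By (3.2) and Lemma 3.2(b),
\begin{equation}\tag{9.2}
t\,|\Phi-\Lambda|\le C,\qquad|f(z)-f(z')|\le Ct^{-2}|z-z'| .
\end{equation}
Since $\QQ_y(F_s<1/4)\le1/4$, we also have
\begin{equation}\tag{9.3}
\QQ_y\big(f(Y_s)\ge f(y)-C\big)\ge3/4,\qquad s\le t .
\end{equation}

\st{Lemma A.3.} {\it Let $j\ge1$ be an integer, $(j+1)\tau\le t$ and $j^2\tau\le1$. Suppose that a control with $|w|\le C_0\tau^{-1/2}$ steers $y'$ to $z$ in time $j\tau$, and that $h_\tau(z)\le C_0$. Then $f(y')\ge f(z)-Cj$, where $C$ may depend on $C_0$.}

\pf{Proof. Step 1: signatures.} For a word $I$ in the letters $0,\dots,k$, let $\|I\|$ be its weight, with $0$ counted twice. The signature of a path in $\R^{1+k}$ is the family $g=(g^I)_{\|I\|\le3}$ of its iterated integrals. The signatures of Lipschitz paths form a nilpotent group $\mathbb G$ under concatenation; see \cite{FV}. Let $\mathbb G_s$ consist of those with $g^{(0)}=s$. These sets are the cosets of the subgroup $\mathbb G_0$, and we equip them with the left translates of its Haar measure.

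By H\"ormander's theorem, the Stratonovich signature of $(v,W_v)_{v\le s}$ has a continuous density on $\mathbb G_s$. Its support is all of $\mathbb G_s$. Indeed, the coordinates without the letter $0$ can be prescribed by Chow's theorem. The remaining free coordinates are $\int_0^s W^idv$. They can be adjusted by going out and back along a segment, which leaves the former coordinates unchanged. So the density is positive on a dense open set. The density at time $1$ is a convolution of two such densities, and is therefore bounded below on compact sets.

For $y\in\R^N$ define the Euler map
$$\mathcal E(y,g)=y+\sum_{1\le\|I\|\le3}\tau^{\|I\|/2}g^I\,U_{i_1}\cdots U_{i_l}\mathrm{id}(y),\qquad I=(i_1,\dots,i_l).$$
Any $g$ in a given compact set is the signature of a path of bounded length. By Taylor's formula, $\mathcal E(\cdot,g)$ is within $O(\tau^2)$ of the flow of the fields $\tau U_0,\sqrt\tau U_1,\dots,\sqrt\tau U_k$ driven by that path. Hence, for $g,g'$ in a compact set,
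\begin{equation}\tag{9.4}
\mathcal E(\mathcal E(y,g),g')=\mathcal E(y,gg')+O(\tau^2),\qquad\operatorname{Lip}\mathcal E(\cdot,g)\le1+C\sqrt\tau .
\end{equation}

Let $S_i\in\mathbb G_1$ be the signature of $(s,W_s)$ on $[(i-1)\tau,i\tau]$, after Brownian rescaling to unit time. The stochastic Taylor formula says that
\begin{equation}\tag{9.5}
Y_{i\tau}=\mathcal E(Y_{(i-1)\tau},S_i)+\Delta_i,\qquad\EE\big(|\Delta_i|^2\,\big|\,\mathcal F_{(i-1)\tau}\big)\le C\tau^4 .
\end{equation}

\pf{Step 2: following the control.} Let $g_i\in\mathbb G_1$ be the signature of $(s,\int_0^sw)$ on the same interval, rescaled in the same way. The $g_i$ lie in a fixed compact set. The points $z_i$ of the controlled path at the times $i\tau$ satisfy $z_i=\mathcal E(z_{i-1},g_i)+O(\tau^2)$.

Start $Y$ at $y'$, and fix a compact neighbourhood $\mathcal O$ of the identity in $\mathbb G_0$. Put $\zeta_0=1$ and $\zeta_i=g_i^{-1}\zeta_{i-1}S_i$. If $\zeta_{i-1}\in\mathcal O$, then by Step 1 the event $\{\zeta_i\in\mathcal O\}$ has conditional probability at least $2c$. By (9.5), the event $\{\zeta_i\in\mathcal O,\ |\Delta_i|\le C\tau^2\}$ has conditional probability at least $c$, for $C$ large.

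With probability at least $c^j$ these events occur for all $i\le j$. Then (9.4) and the relation $\zeta_{i-1}S_i=g_i\zeta_i$ show that the errors $d_i=|Y_{i\tau}-\mathcal E(z_i,\zeta_i)|$ satisfy $d_i\le(1+C\sqrt\tau)d_{i-1}+C\tau^2$. As $j\sqrt\tau\le1$,
\begin{equation}\tag{9.6}
Y_{j\tau}=\mathcal E(z,\zeta_j)+O(j\tau^2).
\end{equation}

\pf{Step 3: the last interval.} By (9.3), the bound $h_\tau(z)\le C_0$ and the entropy inequality, $\PP_z(f(Y_\tau)\ge f(z)-C)\ge c$. At the cost of half of this probability we may also require that $S_1$ lie in a fixed compact set and that $|\Delta_1|\le C\tau^2$.

Let $\mathcal S$ be the set of $g$ in this compact set for which $\mathcal E(z,g)$ is within $C\tau^2$ of $\{z'\in M:f(z')\ge f(z)-C\}$. Since the density of $S_1$ is bounded there, $\mathcal S$ has measure at least $c$.

Return to the process of Step 2. With conditional probability at least $c$ we have $\zeta_jS_{j+1}\in\mathcal S$ and $|\Delta_{j+1}|\le C\tau^2$. By (9.4)--(9.6), $Y_{(j+1)\tau}$ is then within $Cj\tau^2\le Ct^2$ of a point where $f\ge f(z)-C$. Using both parts of (9.2), we conclude that
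$$e^{f(y')}\ge c\,\EE_{y'}e^{f(Y_{(j+1)\tau})}\ge c^{\,j+2}e^{f(z)-C}.\qed$$

\st{4.} \underline{Harnack inequality with entropy.}

\st{Lemma A.4.} {\it If $0<\eta R\le c$ and $t=\sqrt{\eta/R}$, then for all $y,y'\in M$,
$$f(y)-f(y')\le C\gamma,\qquad\gamma:=h_t(y)+t^{-3}|y-y'|^2+\eta .$$}

\pf{Proof. Case 1: $\gamma\le c_0$,} where $c_0$ is a small constant. Put
$$a=f(Y_t)-f(y)+t(\Phi(y)-\Lambda),\qquad b=\int_0^t(\Phi(Y_s)-\Phi(y))ds .$$
Here $|y-y'|\le t$. So under both $\PP_y$ and $\PP_{y'}$,
$$|\EE b|+\EE b^2\le C(Rt^2+R^2t^3)\le C\eta .$$
The function $\chi(s)=\min(e^s,2)-1$ is Lipschitz and bounded by $1$. For all real $s,s'$,
\begin{equation}\tag{9.7}
\chi(s)^2+(e^s-2)^+\le C(se^s-e^s+1),\qquad|\chi(s+s')-\chi(s)-s'|\le C\big(s'^2+\chi(s)^2\big).
\end{equation}

Under $\PP_y$ we have $e^{a+b}=F_t$, $\EE_yF_t=1$ and $\EE_yF_t\log F_t=h_t(y)$. The first inequality in (9.7) gives $\EE_y\chi(a+b)^2+|\EE_y\chi(a+b)|\le Ch_t(y)$. The second one, with the bounds on $b$, then gives
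$$\EE_y\chi(a)^2+|\EE_y\chi(a)|\le C\gamma .$$

Now $\chi(a)$ is a function of $Y_t$, and $\mathfrak h^2\le C\gamma$ by Lemma A.1, since $t^2\le\eta$. Therefore
\begin{gather*}
\EE_{y'}\chi(a)^2\le2\EE_y\chi(a)^2+2\mathfrak h^2\le C\gamma,\\
|\EE_{y'}\chi(a)-\EE_y\chi(a)|\le\mathfrak h\big(2\EE_y\chi(a)^2+2\EE_{y'}\chi(a)^2\big)^{1/2}\le C\gamma .
\end{gather*}
Using (9.7) once more, we obtain
$$e^{f(y')-f(y)}=\EE_{y'}e^{a+b}\ge1+\EE_{y'}\chi(a+b)\ge1-C\gamma .$$
This proves the lemma in Case 1.

\pf{Case 2: $\gamma>c_0$.} Let $n=\lceil\gamma\rceil$. It suffices to show that $f(y)-f(y')\le Cn$. For $n>R$ this is (3.2). So let $n\le R$, and put $\tau=t/(2n)$, $\rho=\sqrt{nt}$. Then $\rho$ is small and $|y-y'|\le\rho t$. We choose a good point $z$ on a $\QQ_y$-path and steer $y'$ to it.

\smallskip
{\it Choice of $z$.} Let $W_{(i)}$ and $\mathbb W_{(i)}$ be the increment and the second Stratonovich iterated integrals of $W$ on $[(i-1)\tau,i\tau]$. Define $\Delta'_i$ by
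\begin{equation}\tag{9.8}
Y_{i\tau}=\Big(\mathrm{id}+\tau U_0+\sum_lW^l_{(i)}U_l+\sum_{l,l'}\mathbb W^{ll'}_{(i)}U_lU_{l'}\mathrm{id}\Big)(Y_{(i-1)\tau})+\Delta'_i,
\end{equation}
and put
$$N_i=1+\tau^{-1}\big(|W_{(i)}|^2+|\mathbb W_{(i)}|+|\Delta_i'|^{2/3}\big).$$
The remainder $\Delta'_i$ is a finite sum of iterated It\^o integrals of weight $3$ or $4$ with bounded integrands. The Burkholder--Davis--Gundy constant in $L^q$ is $O(\sqrt q)$. So under $\PP_y$ the conditional $L^q$ norm of $N_i$ is at most $Cq$, and $\EE(e^{cN_i}|\mathcal F_{(i-1)\tau})\le C$. By the entropy inequality,
$$\EE^{\QQ}_y\sum_{i\le2n}N_i\le C(h_t(y)+n)\le Cn .$$

By the Markov property, $\sum_{j<2n}\EE^{\QQ}_yh_\tau(Y_{j\tau})=h_t(y)\le n$. So there is $j\in[n,2n)$ with $\EE^{\QQ}_yh_\tau(Y_{j\tau})\le1$. By Chebyshev's inequality and (9.3), we can fix a sample path for which $z=Y_{j\tau}$ satisfies
\begin{equation}\tag{9.9}
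h_\tau(z)\le4,\qquad f(z)\ge f(y)-C,\qquad\sum_{i\le j}N_i\le Cn .
\end{equation}

\smallskip
{\it Steering $y'$ to $z$.} For each $i\le j$ choose a curve in $\R^k$ of length at most $C\sqrt{\tau N_i}$, with increment $W_{(i)}$ and second iterated integrals $\mathbb W_{(i)}$; see \cite[Chapter 7]{FV}. By Taylor's formula and (9.8), this curve, run in time $\tau$, steers $Y_{(i-1)\tau}$ to within $C(\tau N_i)^{3/2}$ of $Y_{i\tau}$.

The concatenated curve has length at most $Cn\sqrt\tau\le C\rho$, so the flows along it have bounded Lipschitz constants. In time $t'=j\tau\in[t/2,t]$ it therefore steers $y$ to within
$$C\sum_i(\tau N_i)^{3/2}\le Ct^{3/2}\le C\rho t$$
of $z$. Let $\Theta$ be its flow without drift. By (9.1),
$$z=\Theta(y)+t'U_0(y)+O(\rho t).$$

Now start from $y'$ and run the same curve at constant speed in time $t'/2$. By (9.1) again, we arrive at a point
$$y''=\Theta(y)+\tfrac12t'U_0(y)+O(\rho t).$$
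Since $|y''-y|\le C\rho$, it follows that $|z-y''-\frac12t'U_0(y'')|\le C\rho t$. By Lemma A.2 we can steer $y''$ to $z$ in the remaining time $t'/2$.

The whole control satisfies $|w|\le C\rho/t\le C\tau^{-1/2}$. Also $(j+1)\tau\le t$ and $j^2\tau\le2\rho^2\le1$. Lemma A.3 and (9.9) now give $f(y')\ge f(z)-Cn\ge f(y)-Cn$. \qed

\begin{thebibliography}{99}

\bibitem{L} R. Liptser, Large deviations for two scaled diffusions, Probab. Theory Related Fields 106 (1996), 71--104; arXiv:math/0510029.

\bibitem{F} M. I. Freidlin, The averaging principle and theorems on large deviations, Russian Math. Surveys 33:5 (1978), 117--176.

\bibitem{FW} M. I. Freidlin, A. D. Wentzell, Random Perturbations of Dynamical Systems, Springer, 1984.

\bibitem{V} A. Yu. Veretennikov, On large deviations in the averaging principle for SDE's with a ``full dependence'', Ann. Probab. 27 (1999), 284--296; corrected version, arXiv:math/0502098.

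\bibitem{K} Yu. Kifer, Large deviations and adiabatic transitions for dynamical systems and Markov processes in fully coupled averaging, Mem. Amer. Math. Soc. 201 (2009), no. 944.

\bibitem{P} A. A. Puhalskii, On large deviations of coupled diffusions with time scale separation, Ann. Probab. 44 (2016), 3111--3186.

\bibitem{FK} J. Feng, T. G. Kurtz, Large Deviations for Stochastic Processes, Amer. Math. Soc., 2006.

\bibitem{KS} R. C. Kraaij, M. C. Schlottke, A large deviation principle for Markovian slow-fast systems, arXiv:2011.05686.

\bibitem{BDG} A. Budhiraja, P. Dupuis, A. Ganguly, Large deviations for small noise diffusions in a fast Markovian environment, Electron. J. Probab. 23 (2018); arXiv:1705.02948.

\bibitem{BGTV} F. Bouchet, T. Grafke, T. Tangarife, E. Vanden-Eijnden, Large deviations in fast--slow systems, J. Stat. Phys. 162 (2016), 793--812.

\bibitem{W} F.-Y. Wang, Logarithmic Sobolev inequalities on noncompact Riemannian manifolds, Probab. Theory Related Fields 109 (1997), 417--424.

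\bibitem{GW} A. Guillin, F.-Y. Wang, Degenerate Fokker--Planck equations: Bismut formula, gradient estimate and Harnack inequality, J. Differential Equations 253 (2012), 20--40.

\bibitem{AL} A. Agrachev, P. W. Y. Lee, Continuity of optimal control costs and its application to weak KAM theory, Calc. Var. Partial Differential Equations 39 (2010), 213--232.

\bibitem{AAPR} A. Agazzi, L. Andreis, R. I. A. Patterson, D. R. M. Renger, Large deviations for Markov jump processes with uniformly diminishing rates, arXiv:2102.13040.

\bibitem{DV} M. D. Donsker, S. R. S. Varadhan, Asymptotic evaluation of certain Markov process expectations for large time, I, Comm. Pure Appl. Math. 28 (1975), 1--47.

\bibitem{DZ} A. Dembo, O. Zeitouni, Large Deviations Techniques and Applications, 2nd ed., Springer, 1998.

\bibitem{KSt} S. Kusuoka, D. Stroock, Applications of the Malliavin calculus, II and III, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 32 (1985), 1--76, and 34 (1987), 391--442.

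\bibitem{Ku} S. Kusuoka, Malliavin calculus revisited, J. Math. Sci. Univ. Tokyo 10 (2003), 261--277.

\bibitem{CMN} D. Crisan, K. Manolarakis, C. Nee, Cubature methods and applications, in Paris--Princeton Lectures on Mathematical Finance 2013, Lecture Notes in Math. 2081, Springer, 2013.

\bibitem{FV} P. K. Friz, N. B. Victoir, Multidimensional Stochastic Processes as Rough Paths, Cambridge Univ. Press, 2010.

\end{thebibliography}

\end{document}
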